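\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\WP}{\mathrm{WP}}

\begin{document}

\title[Entropy versus Volume via Barycenters]
{Normalized entropy versus volume \\ via barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kojima and McShane bounded the hyperbolic volume of a pseudo-Anosov
mapping torus by $3/2$ times the normalized entropy of the monodromy.
We give a short elementary proof, with a slightly smaller constant,
by constructing a degree one self-map of the mapping torus and
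estimating its Jacobian. Neither renormalized volume, nor limits of
quasi-Fuchsian groups, nor Ricci flow is used. For closed surfaces the
same argument gives the corresponding bound by the Weil-Petersson
translation distance.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varSigma=\varSigma_{g,m}$ be the oriented surface obtained by
removing $m$ points from a closed surface of genus $g$, where
$3g-3+m\geq 1$. We write
\[
  A=2\pi|\chi(\varSigma)|
\]
for its hyperbolic area. Two numbers are attached to a pseudo-Anosov
mapping class $\varphi$ of $\varSigma$. One is the entropy
$\ent\varphi$, which equals the logarithm of the dilatation. The other
is the volume $\vol N_\varphi$ of the mapping torus $N_\varphi$, whose
hyperbolic structure exists by Thurston \cite{ThurstonII} and is unique
by Mostow-Prasad rigidity.

Using work of Brock \cite{Brock}, Kin, Kojima and Takasawa \cite{KKT}
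showed that $\vol N_\varphi/\ent\varphi$ is bounded for each fixed
$\varSigma$. Kojima and McShane \cite{KM} then found the explicit bound
$3\pi|\chi(\varSigma)|$. Our purpose is to give a simple proof of their
theorem. Put
\[
  \kappa=\frac98\sqrt{\frac{15\pi}{32}}=1.365\ldots<\frac32 .
\]

\begin{theorem}\label{Thm:Main}
Every pseudo-Anosov $\varphi$ on $\varSigma$ satisfies
\begin{equation}\label{Eq:Main}
  \vol N_\varphi\leq\kappa\cdot 2\pi|\chi(\varSigma)|\,\ent\varphi,
\end{equation}
and in particular
\[
  \ent\varphi\geq\frac{1}{3\pi|\chi(\varSigma)|}\,\vol N_\varphi .
\]
\end{theorem}

The proof has the following by-product, which with $3/2$ in place of
$\kappa$ is due to Kojima and McShane \cite{KM} and to Brock and
Bromberg \cite{BB}.

\begin{corollary}\label{Cor:WP}
For closed $\varSigma$, the Weil-Petersson translation distance
$\|\varphi\|_{\WP}$ of a pseudo-Anosov $\varphi$ satisfies
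\[
  \vol N_\varphi\leq\kappa\sqrt{2\pi|\chi(\varSigma)|}\;\|\varphi\|_{\WP}.
\]
\end{corollary}

The earlier arguments estimate some other quantity, and then need a deep
theorem to relate it to $\vol N_\varphi$. In \cite{KM,BB} the quantity
is the renormalized volume of quasi-Fuchsian manifolds
\cite{KS,Schlenker}, and the passage to $N_\varphi$ goes through convex
cores and geometric inflexibility. Rudd \cite{Rudd} has recently treated
closed surfaces, with an improved constant, by means of scalar curvature.
His proof rests on Perelman's work on geometrization. For fibered knots,
Ben Aribi \cite{BenAribi} derived a slightly weaker inequality from
the convexity of the $L^2$-Alexander torsion, which is tied to volume by
the theorem of L\"uck and Schick \cite{LS}.

In the proof below, all we need to know about $\vol N_\varphi$ is that
it is the integral of the Jacobian of any degree one map to $N_\varphi$.
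The axis of $\varphi$ in Teichm\"uller space puts a hyperbolic metric on
each fiber. In the universal cover, we replace each point by a
probability measure which is radial in the fiber direction and widely
spread in the transverse direction, and we send the point to the
barycenter of this measure in $\HH$. The Jacobian is controlled by
the speeds at which the measure varies in three directions. Along the
fiber the speed is a universal constant. Across the fibers it is
governed by the variation of hyperbolic distances, whose mean square is
computed from a Taylor series.

Both ingredients have well-known origins. The barycenter construction
and its Jacobian bound (Lemma \ref{Lem:Barycenter}) are those of Besson,
Courtois and Gallot \cite{BCG}, who built on Douady and Earle \cite{DE}.
We use a smooth potential similar to the one in \cite{JK}. The estimate
for distances (Lemma \ref{Lem:Distance}) is a finite-time form of
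McMullen's description \cite{McMullen} of the Weil-Petersson metric as a
variance, which goes back to Thurston and Wolpert \cite{Wolpert}. Our
contribution is to combine them, and we prove both lemmas in full. Beyond
what is needed to state the theorem, we quote only textbook
Teichm\"uller theory and, to remove punctures, Selberg's lemma and
Thurston's Dehn filling theorem. We do not claim that $\kappa$ is the
best constant known.

Section \ref{Sect:Prelim} contains the lemmas, and
Section \ref{Sect:Proof} the proofs of Theorem \ref{Thm:Main} and
Corollary \ref{Cor:WP}.

\section{Preliminaries}\label{Sect:Prelim}

In this section $\varSigma$ is closed.

\subsection{Differentials and Metrics}

We use the following standard description of the Teichm\"uller space
$\mathcal T$; see \cite{Tromba}. The hyperbolic metrics on $\varSigma$
form a principal bundle over $\mathcal T$, whose group consists of the
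diffeomorphisms isotopic to the identity. In particular a smooth path
$X_t$ in $\mathcal T$ lifts to a smooth path $g_t$ of hyperbolic metrics.
The velocity of a lift splits uniquely, and smoothly in $t$, as
\begin{equation}\label{Eq:Split}
  \dot g_t=\mathcal L_{V_t}g_t+2\re q_t,
\end{equation}
where $V_t$ is a vector field and $q_t$ is a quadratic differential
holomorphic for $g_t$. If $g_t=\rho^2|dz|^2$, the tangent vector
$\dot X_t$ is represented by the Beltrami differential
$\mu=\bar q_t/\rho^2$. Its Weil-Petersson and Teichm\"uller norms are
given by
\[
  \|\dot X_t\|_{\WP}^2=\int_\varSigma|\mu|^2\,da,
  \qquad
  \|\dot X_t\|_{\rm T}
  =\sup_{q\neq0}\frac{\left|\int_\varSigma\mu q\right|}{\int_\varSigma|q|},
\]
where $da$ is the area form and $q$ ranges over holomorphic quadratic
differentials. Taking $q=q_t$ shows that
$\int|\mu|^2da\leq\|\dot X_t\|_{\rm T}\int|\mu|\,da$. By Cauchy-Schwarz we
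recover Linch's inequality \cite{Linch},
\begin{equation}\label{Eq:Linch}
  \|\dot X_t\|_{\WP}\leq\sqrt A\,\|\dot X_t\|_{\rm T}.
\end{equation}

Call a lift \emph{horizontal} if $V_t=0$ for all $t$. Since $\re q_t$ is
trace free, the area form $da$ of a horizontal lift does not depend
on $t$.

\begin{lemma}\label{Lem:Lift}
A smooth path $(X_t)_{t\in\RR}$ with $X_{t+1}=\varphi X_t$ has a
horizontal lift such that $f^*g_{t+1}=g_t$ for all $t$, where $f$ is a
diffeomorphism representing $\varphi$.
\end{lemma}

\begin{proof}
Any lift becomes horizontal when pulled back by the isotopy generated by
$-V_t$. By the uniqueness in \eqref{Eq:Split}, two horizontal lifts of
one path differ by a diffeomorphism independent of $t$. Take a
horizontal lift $g_t$, and choose $f$ in the class $\varphi$ with
$f^*g_1=g_0$. Then $f^*g_{t+1}$ and $g_t$ are horizontal lifts of $X_t$
which agree at $t=0$, so they coincide.
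\end{proof}

\subsection{Variation of Distance}

Let $g_t$ be a horizontal lift of $X_t$, and let $d_t$ be the distance it
defines on the universal cover $\widetilde\varSigma$. For
$x\in\widetilde\varSigma$ and $r>0$, denote by $M_t(x,r)$ the mean value
of $(\partial_t d_t(x,y))^2$ as $y$ runs over the circle $d_t(x,y)=r$.
As a function of $x$ it descends to $\varSigma$. The point of the next
lemma is that the bound is linear in $r$ rather than quadratic.

\begin{lemma}\label{Lem:Distance}
For all $t$ and all $r>0$,
\[
  \int_\varSigma M_t(x,r)\,da(x)\leq\frac43\,r\,\|\dot X_t\|_{\WP}^2 .
\]
\end{lemma}

\begin{proof}
Fix $t$. Let $U$ be the unit tangent bundle of $(\varSigma,g_t)$. The
geodesic flow $\Phi_\tau$ preserves the Liouville measure
$dv=da\,d\theta/2\pi$ on $U$. Put
$h(v)=\frac12\dot g_t(v,v)=\re q_t(v,v)$. Geodesics are critical points
of length. Hence, if $y$ is at distance $r$ from $x$ in the direction $v$,
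\begin{equation}\label{Eq:FirstVariation}
  \partial_td_t(x,y)=\int_0^rh(\Phi_\tau v)\,d\tau .
\end{equation}

Identify $(\widetilde\varSigma,g_t)$ with the Poincar\'e disk so that
$x=0$, and expand $q_t=\sum_{n\geq0}Q_nz^n\,dz^2$. The unit vectors at
$x$ are $v=\frac12e^{i\theta}$. With $c=\tanh(\tau/2)$, the vector
$\Phi_\tau v$ is $\frac12(1-c^2)e^{i\theta}$, based at $ce^{i\theta}$. Thus
\[
  h(\Phi_\tau v)=\frac{(1-c^2)^2}{4}\,
  \re\sum_{n\geq0}Q_nc^ne^{i(n+2)\theta}.
\]
The term $n=0$ is $(1-c^2)^2h(v)$, and the other terms are orthogonal to
$h(v)$ as functions of $\theta$. The mean of $h(v)^2$ over $\theta$ is
$|Q_0|^2/32=\frac12|\mu(x)|^2$. Integrating over $x\in\varSigma$, we get
\[
  \int_Uh(v)\,h(\Phi_\tau v)\,dv
  =\frac{\|\dot X_t\|_{\WP}^2}{2\cosh^4(\tau/2)}
  \qquad(\tau\in\RR).
\]
Now square \eqref{Eq:FirstVariation}, integrate over $U$ and use the
invariance of $dv$:
\[
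  \int_\varSigma M_t(x,r)\,da(x)
  =\int_0^r\!\!\int_0^r
   \frac{\|\dot X_t\|_{\WP}^2}{2\cosh^4((\tau-\tau')/2)}\,d\tau\,d\tau'.
\]
The lemma follows, because
$\int_\RR\cosh^{-4}(\tau/2)\,d\tau=2\int_{-1}^1(1-c^2)\,dc=8/3$.
\end{proof}

\subsection{Barycenters}

Let $N=\HH/\Gamma$ be a closed oriented hyperbolic $3$-manifold with
hyperbolic volume form $\omega$, and let $\nu$ be any smooth positive
$\Gamma$-invariant measure on $\HH$. We write $\|\cdot\|$ for the norm
of $L^2(\nu)$. By a \emph{kernel} we mean a smooth real function
$\Psi(w,z)$ on $\HH\times\HH$ such that
\begin{enumerate}
\item $\Psi(\gamma w,\gamma z)=\Psi(w,z)$ for all $\gamma\in\Gamma$;
\item $\|\Psi(w,\cdot)\|=1$ for all $w$;
\item as $w$ ranges over a compact set, the supports of
      $\Psi(w,\cdot)$ stay in a compact set.
\end{enumerate}
For a tangent vector $e$ at $w$, the derivative $\partial_e\Psi$ is taken
in the first variable and regarded as a function of the second.

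\begin{lemma}[cf.\ \cite{BCG}]\label{Lem:Barycenter}
For every kernel $\Psi$ there is a smooth $\Gamma$-equivariant map
$F:\HH\to\HH$ such that
\[
  |F^*\omega(e_1,e_2,e_3)|\leq3\sqrt3\;
  \|\partial_{e_1}\Psi\|\,\|\partial_{e_2}\Psi\|\,\|\partial_{e_3}\Psi\|
\]
for any three tangent vectors $e_1,e_2,e_3$ at any point $w$.
\end{lemma}

\begin{proof}
For $p,z\in\HH$ let $b_z(p)=\log\cosh d(p,z)$ and $\xi_z=\nabla b_z$. In
the hyperboloid model $\cosh d(\cdot,z)$ is the restriction of a linear
function, so it is smooth and its Hessian is $\cosh d(\cdot,z)\,I$.
Therefore
\[
  |\xi_z|=\tanh d(\cdot,z)<1,\qquad \Hess b_z=I-\xi_z\otimes\xi_z>0 .
\]
It follows that $p\mapsto\int b_z(p)\Psi(w,z)^2d\nu(z)$ has positive
definite Hessian, and it tends to infinity with $p$. Let $F(w)$ be its
unique critical point, so that
\begin{equation}\label{Eq:Barycenter}
  \int\xi_z(F(w))\,\Psi(w,z)^2\,d\nu(z)=0 .
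\end{equation}
The map $F$ is equivariant by uniqueness, and smooth by the implicit
function theorem.

Fix $w$, and evaluate $\xi_z$ at $F(w)$ from now on. Differentiating
\eqref{Eq:Barycenter} gives
\[
  (I-H)\,dF(e)=-2\int\xi_z\,\Psi\,\partial_e\Psi\,d\nu,
  \qquad\text{where}\quad H=\int\xi_z\otimes\xi_z\,\Psi^2\,d\nu .
\]
Let $u_1,u_2,u_3$ be an orthonormal eigenbasis of $H$. The eigenvalues
satisfy $\lambda_i\geq0$ and $\lambda_1+\lambda_2+\lambda_3<1$. The three
functions $z\mapsto\langle\xi_z,u_i\rangle\Psi(w,z)$ have Gram matrix
$\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$, so we may write them
as $\sqrt{\lambda_i}\,\alpha_i$ with $\alpha_1,\alpha_2,\alpha_3$
orthonormal in $L^2(\nu)$. Then
\[
  \langle dF(e_j),u_i\rangle
  =-\frac{2\sqrt{\lambda_i}}{1-\lambda_i}
    \int\alpha_i\,\partial_{e_j}\Psi\,d\nu .
\]
By Bessel's inequality, the $j$th column of the matrix
$\left(\int\alpha_i\,\partial_{e_j}\Psi\,d\nu\right)$ has length at most
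$\|\partial_{e_j}\Psi\|$. A determinant is bounded by the product of the
lengths of its columns, so it only remains to check that
\begin{equation}\label{Eq:Algebra}
  \prod_{i=1}^3\frac{2\sqrt{\lambda_i}}{1-\lambda_i}\leq3\sqrt3 .
\end{equation}
Each factor increases with $\lambda_i$. After adding one positive number
to all the $\lambda_i$, we may thus assume that their sum is $1$. Their
elementary symmetric functions then satisfy $\sigma_2\geq9\sigma_3$ and
$\sigma_2^2\geq3\sigma_3$, by the inequality of arithmetic and geometric
means. Hence
\[
  \prod_{i=1}^3(1-\lambda_i)=\sigma_2-\sigma_3
  \geq\frac89\,\sigma_2\geq\frac89\sqrt{3\sigma_3},
\]
which is \eqref{Eq:Algebra}.
\end{proof}

Sliding $F(w)$ to $w$ along a geodesic is an equivariant homotopy. So $F$
descends to a self-map of $N$ of degree one, and
\begin{equation}\label{Eq:Degree}
  \vol N=\int_NF^*\omega .
\end{equation}

\section{Proof}\label{Sect:Proof}

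Both results of the introduction come from one estimate.

\begin{proposition}\label{Prop:Length}
Let $\varphi$ be a pseudo-Anosov on a closed surface $\varSigma$, and let
$(X_t)_{t\in\RR}$ be a smooth path in $\mathcal T$ with
$X_{t+1}=\varphi X_t$. Then
\[
  \vol N_\varphi\leq\kappa\sqrt A\int_0^1\|\dot X_t\|_{\WP}\,dt .
\]
\end{proposition}

\begin{proof}
Take $g_t$ and $f$ from Lemma \ref{Lem:Lift}. The quotient of
$\varSigma\times\RR$ by $(x,t)\mapsto(f(x),t+1)$ is diffeomorphic to
$N_\varphi$, and its hyperbolic structure identifies
$\widetilde\varSigma\times\RR$ with $\HH$. Each deck transformation has
the form $(x,t)\mapsto(\gamma(x),t+n)$, where $\gamma$ is a lift of
$f^n$ and hence an isometry from $d_t$ to $d_{t+n}$ for every $t$. In
particular the measure $d\nu=da\,dt$ is invariant.

Choose smooth compactly supported real functions $\psi$ and $\eta$ on
$\RR$, with $\psi$ even, normalized by
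\[
  \int_0^\infty\psi(r)^2\,2\pi\sinh r\,dr=1,\qquad\int_\RR\eta^2=1,
\]
and put
\[
  E_k=\int_0^\infty r^k\,\psi'(r)^2\,2\pi\sinh r\,dr\quad(k=0,1),
  \qquad\varepsilon=\int_\RR(\eta')^2 .
\]
Define
\[
  \Psi\bigl((x,t),(y,s)\bigr)=\psi\bigl(d_t(x,y)\bigr)\,\eta(s-t).
\]
This is smooth, because $\psi$ is even and $d_t(x,y)^2$ is smooth in
$(t,x,y)$. Conditions (1) and (3) are immediate. Condition (2) holds
because $da$ is the area form of $g_t$ for every $t$. So $\Psi$ is a
kernel.

Let $e_1,e_2$ be a $g_t$-orthonormal basis at $x$. The derivative of
$d_t(x,y)$ along $e_j$ is $-\cos\theta$, where $\theta$ is the angle
between $e_j$ and the direction of $y$. Polar coordinates about $x$ give
\[
  \|\partial_{e_1}\Psi\|^2=\|\partial_{e_2}\Psi\|^2=E_0/2 .
\]
In the remaining direction,
$\partial_t\Psi=\psi'(d_t)\,(\partial_td_t)\,\eta-\psi(d_t)\,\eta'$.
The two terms are orthogonal since $\int\eta\eta'=0$, so
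\[
  \|\partial_t\Psi\|^2
  =\int_0^\infty M_t(x,r)\,\psi'(r)^2\,2\pi\sinh r\,dr+\varepsilon .
\]
By Cauchy-Schwarz and Lemma \ref{Lem:Distance},
\[
  \int_\varSigma\|\partial_t\Psi\|\,da(x)
  \leq\sqrt A\,
  \Bigl(\tfrac43E_1\|\dot X_t\|_{\WP}^2+\varepsilon A\Bigr)^{1/2}.
\]
The frame $(e_1,e_2,\partial_t)$ has unit volume for $\nu$. Hence
\eqref{Eq:Degree} and Lemma \ref{Lem:Barycenter} yield
\[
  \vol N_\varphi\leq3\sqrt3\cdot\frac{E_0}{2}\cdot\sqrt A\int_0^1
  \Bigl(\tfrac43E_1\|\dot X_t\|_{\WP}^2+\varepsilon A\Bigr)^{1/2}dt .
\]
Replacing $\eta(s)$ by $L^{-1/2}\eta(s/L)$ divides $\varepsilon$ by
$L^2$. Letting $L\to\infty$, we obtain
\begin{equation}\label{Eq:General}
  \vol N_\varphi\leq3E_0\sqrt{E_1}\,\sqrt A\int_0^1\|\dot X_t\|_{\WP}\,dt .
\end{equation}

We apply this to
\[
  \psi(r)=(8\pi)^{-1/2}\cosh^{-3/2}(r/2).
\]
In terms of $u=1/\cosh(r/2)$ we have $\psi^2\,2\pi\sinh r\,dr=-du$ and
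$(\psi')^2=\frac9{16}(1-u^2)\psi^2$. So $\psi$ is correctly normalized,
and
\begin{align*}
  E_0&=\frac9{16}\int_0^1(1-u^2)\,du=\frac38,\\
  E_1&=\frac9{16}\int_0^1r\,(1-u^2)\,du
      =\frac9{16}\int_0^\infty\Bigl(u-\frac{u^3}3\Bigr)dr
      =\frac9{16}\Bigl(\pi-\frac\pi6\Bigr)=\frac{15\pi}{32}.
\end{align*}
This $\psi$ is not compactly supported, but \eqref{Eq:General} still holds
for it. Indeed, let $\beta$ be a smooth even bump function equal to $1$
near $0$, and use the normalized multiple of $\psi(r)\beta(r/R)$ in
\eqref{Eq:General}. As $R\to\infty$, its constants $E_0,E_1$ tend to the
values above by dominated convergence. Since $3E_0\sqrt{E_1}=\kappa$, the
proposition is proved.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Thm:Main} for closed $\varSigma$}]
By Bers \cite{Bers}, $\varphi$ preserves a Teichm\"uller geodesic and
translates it by $\ent\varphi$. Parametrized at constant speed
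$\ent\varphi$, this geodesic is a smooth path with $X_{t+1}=\varphi X_t$.
By \eqref{Eq:Linch} we have $\|\dot X_t\|_{\WP}\leq\sqrt A\,\ent\varphi$,
and Proposition \ref{Prop:Length} gives \eqref{Eq:Main}.
\end{proof}

Punctures are removed by branched covers. This is a variant of the
reduction in \cite{KM}, which is credited there to Agol.

\begin{proof}[{\bf Proof of Theorem \ref{Thm:Main} for punctured $\varSigma$}]
Let $O_k$ be the closed orbifold obtained from $\varSigma$ by replacing
each puncture with a cone point of order $k\geq2$. Its Euler
characteristic is $\chi(\varSigma)+m/k$, so it is hyperbolic for large
$k$. The pseudo-Anosov representative of $\varphi$ extends to $O_k$. The
mapping torus $N_k$ of the extension is the orbifold obtained from
$N_\varphi$ by filling each cusp along $k$ times a fixed slope, namely
that of a loop around a puncture of the fiber. Thurston's Dehn filling
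theorem \cite{ThurstonI,DM} says that such fillings are hyperbolic for
large $k$ and that $\vol N_k\to\vol N_\varphi$.

Fix a large $k$. By Selberg's lemma, $\pi_1^{\rm orb}(O_k)$ has a torsion
free subgroup of finite index. The group is finitely generated, so we may
take this subgroup to be characteristic. It defines a cover $S\to O_k$, of
some degree $n$, by a closed surface with
$|\chi(S)|\leq n|\chi(\varSigma)|$, and $\varphi$ lifts to a homeomorphism
$\widetilde\varphi$ of $S$. The invariant measured foliations lift too,
and a puncture with $p\geq1$ prongs gives points with $kp\geq2$ prongs. So
$\widetilde\varphi$ is pseudo-Anosov with the same dilatation as
$\varphi$. Its mapping torus is an $n$-fold orbifold cover of $N_k$. The
closed case now gives
\[
  n\vol N_k=\vol N_{\widetilde\varphi}
  \leq\kappa\cdot2\pi n|\chi(\varSigma)|\,\ent\varphi .
\]
Divide by $n$ and let $k\to\infty$.
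\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{Cor:WP}}]
By definition, $\|\varphi\|_{\WP}$ is the infimum of the Weil-Petersson
lengths of smooth arcs in $\mathcal T$ which join a point to its image
under $\varphi$. Parametrize such an arc by $[0,1]$ so that it is
stationary near both ends. It then extends to a smooth path with
$X_{t+1}=\varphi X_t$, and Proposition \ref{Prop:Length} applies.
\end{proof}

\end{document}
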